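\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\overset{\mathcal{D}}{\to}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\allowdisplaybreaks

\begin{document}

\title[Estimation in GARCH models without stationarity]
{Quasi-maximum likelihood estimation in GARCH models without stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gaussian quasi-maximum likelihood estimator (QMLE) in
GARCH$(p,q)$ models whose Lyapunov exponent $\gamma$ is nonnegative, so that
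no stationary solution exists. Treating the intercept as an inhomogeneity
which vanishes on average, we prove that the QMLE of the remaining
coefficients is strongly consistent and asymptotically normal. This settles
the critical case $\gamma=0$, which was open even for $p=q=1$. In that case
the intercept is estimated at rate $n^{1/4}$, with a mixed normal limit.
The theory is applied to tests of strict stationarity for all orders
$p,q\ge1$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
\emph{Motivation.}
The GARCH$(p,q)$ model \cite{Bol} is the standard description of volatility
in financial returns. For i.i.d.\ innovations $(\eta_t)_{t\in\Z}$ with
$\E\eta_t^2=1$ it reads
\begin{equation}\label{eq:model}
 \eps_t=h_t^{1/2}\eta_t,\qquad
 h_t=\omega^*+\sum_{i=1}^q\alpha_i^*\eps_{t-i}^2+\sum_{j=1}^p\beta_j^*h_{t-j},
 \qquad t\ge1 .
\end{equation}
A strictly stationary solution exists if and only if the top Lyapunov exponent
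$\gamma$ of the recursion is negative \cite{Nel,BP}. In that case the QMLE is
consistent and asymptotically normal \cite{BHK,FZ04}.

The sign of $\gamma$ depends on the unknown parameter and on the unknown law
of the innovations. It is therefore natural to ask whether the QMLE is valid
whatever this sign is. The case $\gamma=0$ matters most, since it determines
the level of tests of stationarity. It is also the hardest. For $\gamma>0$ the
ratio $\omega^*/h_t$ decays exponentially, and the intercept can be discarded.
For $\gamma=0$ the volatility keeps returning to bounded values. It does so
about $\sqrt n$ times up to time $n$, which is exactly the scale of the
central limit theorem.

We approach the problem with an idea of Diehn, Munk and Rudolf \cite{DMR}. To
analyze a hidden Markov model with inhomogeneous noise, they place an
unobserved homogeneous process next to the observed one. Proximity of the two
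makes the observations stationary in an asymptotic mean sense, and this
suffices for Wald's consistency argument, applied to finite windows of the
quasi-likelihood. For us the inhomogeneity is the intercept, and the
unobserved process is the following.

\begin{Def}[Companion]
A homogeneous companion of \eqref{eq:model} is a positive sequence
$(g_t)_{t\in\Z}$ with $g_1=1$ and
\[
 g_t=\sum_{i=1}^q\alpha_i^*\eta_{t-i}^2g_{t-i}+\sum_{j=1}^p\beta_j^*g_{t-j},
\]
such that $Y_t:=g_{t+1}/g_t$ is a fixed function of
$(\eta_t,\eta_{t-1},\dots)$.
\end{Def}

For $\gamma\ge0$ the ratio $h_{t+1}/h_t$ turns out to be close to $Y_t$
outside a set of times of density zero.

\emph{Main result.}
Write $\theta=(\omega,\vt)$ with $\vt=(\alpha,\beta)$, and let
$(\hat\omega_n,\hat\vt_n)$ be the QMLE over a compact set. In outline, the
assumptions of Section~\ref{sec:cond} are:
\begin{enumerate}[label=\arabic*.)]
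\item The squared innovations are nondegenerate and, for the limit laws, have
finite variance.
\item The coefficients are positive and the lag polynomials are coprime.
\item For the limit laws, the true parameter is an interior point.
\end{enumerate}
These are the usual assumptions for asymptotic normality in the stationary
case, with stationarity removed. For every $\gamma\ge0$ we prove
\[
 \hat\vt_n\to\vt^*\quad\text{a.s.},\qquad
 \sqrt n\,(\hat\vt_n-\vt^*)\dto\mathcal N\big(0,(\E\eta_0^4-1)J^{-1}\big),
\]
where $J$ is the information matrix of the companion. For $\gamma=0$ we also
find the limit law of $n^{1/4}(\hat\omega_n-\omega^*)$. The consistency of
$\hat\omega_n$ is what makes $\hat\vt_n$ asymptotically normal in this case.
If the intercept is frozen at a wrong value, the estimator of $\vt^*$ remains
consistent, but the displayed normal limit fails, see Section~\ref{sec:disc}.
Tests of stationarity are derived in Section~\ref{sec:appl}.

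\emph{Literature review and connection to our work.}
Likelihood theory for nonstationary ARCH$(1)$ and GARCH$(1,1)$ models is due
to Jensen and Rahbek \cite{JR1,JR2}. They freeze the intercept and approximate
the score by a stationary sequence, which is the first-order case of our
companion. The model without intercept is studied in its own right in
\cite{LZZL}. The arguments of \cite{JR1,JR2} use $h_t\to\infty$ a.s., whereas
at $\gamma=0$ the divergence holds only in probability, see \cite{KLM,FZ12}.
Chan and Ng \cite{CN} obtain weak consistency and asymptotic normality for
explosive GARCH$(p,q)$ models. Thus the normal limit for $\gamma>0$ is
essentially known. What we add there is strong consistency of the global
minimizer at all orders.

The closest work is that of Francq and Zako\"{\i}an \cite{FZ12,FZ13}, who
treat the unrestricted QMLE in first-order models and introduce tests of
strict stationarity. At $\gamma=0$ they prove consistency in probability,
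under a bound on the admissible $\beta$ that depends on the unknown true
model. For the normal limit they assume in addition that, with
$a_t=\alpha_1^*\eta_t^2+\beta_1^*$,
\begin{equation}\label{eq:FZ}
 \E\big[(1+a_1+a_1a_2+\dots+a_1\cdots a_{t-1})^{-1}\big]=o(t^{-1/2}).
\end{equation}
We show in Section~\ref{sec:11} that no critical model with nondegenerate
$\eta_0^2$ satisfies \eqref{eq:FZ}. This agrees with Kozlov's theorem
\cite{Koz} on critical branching processes in a random environment. To our
knowledge, the limit law of the QMLE has therefore not been established for
any critical GARCH model.

Several of our tools are classical: contraction for products of positive
matrices \cite{FK}, Gordin's martingale approximation \cite{Gor}, and the
infinite invariant measure of a critical affine recursion \cite{BBE,BPP}.
Rates $n^{1/4}$ and mixed normal limits are familiar from other null recurrent
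models \cite{PP,HL}. We need neither Harris recurrence nor a density for the
innovations. The proofs are collected in Section~\ref{sec:proofs}.

\section{Setup and notation}
\noindent
Let $p,q\ge1$ and $r=\max(p,q)$. Put $\alpha_i=0$ for $i>q$ and $\beta_j=0$
for $j>p$, and let $\F_t=\sigma(\eta_s:s\le t)$. In \eqref{eq:model} we have
$\omega^*>0$, and the presample values are arbitrary nonnegative constants.
The parameter space is
\[
 \Theta=[\omega_-,\omega_+]\times\Theta_0,\qquad
 0<\omega_-\le\omega_+<\infty,\qquad
 \Theta_0\subset(0,\infty)^{q+p}\ \text{compact}.
\]
No bound on $\sum_j\beta_j$ is imposed. For $\theta=(\omega,\vt)$ let
$v_t(\theta)$ be the fitted variance, computed from the observations and from
arbitrary nonnegative constant presample values. That is,
\begin{equation}\label{eq:v}
 v_t(\theta)=\omega+\iota_t(\vt)
 +\sum_{1\le i<t}\big(\alpha_i\eps_{t-i}^2+\beta_iv_{t-i}(\theta)\big),
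\end{equation}
where $\iota_t$ is linear with nonnegative coefficients and vanishes for
$t>r$. The true variance $h_t$ obeys \eqref{eq:v} at $\theta^*$, with
constants $\iota_t^*\ge0$ in place of $\iota_t(\vt^*)$.

Given $\vt$ and nonnegative numbers $e_t$, set $a_{t,i}=\alpha_ie_t+\beta_i$
and define
\begin{equation}\label{eq:G}
 G(s,t)=\sum_{s=t_0<\dots<t_l=t}\ \prod_{j=0}^{l-1}a_{t_j,\,t_{j+1}-t_j},
 \qquad s\le t .
\end{equation}
Thus $G(s,s)=1$ and $G(s,t)=\sum_{i=1}^ra_{t-i,i}G(s,t-i)$ for $t>s$, with the
convention $G(s,t)=0$ for $t<s$. Unless stated otherwise, $a_{t,i}$ and $G$
refer to $\vt^*$ and $e_t=\eta_t^2$. We write $G_\theta$ when they are built
from $\vt$ and the squared residuals $e_t=\eps_t^2/v_t(\theta)$. Then
\begin{equation}\label{eq:green}
 h_t=\sum_{s=1}^t(\omega^*+\iota_s^*)\,G(s,t),\qquad
 v_t(\theta)=\sum_{s=1}^t(\omega+\iota_s(\vt))\,G_\theta(s,t).
\end{equation}
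By Lemma~\ref{lem:det} below, the limit
$Y_t=\lim_{s\to-\infty}G(s,t+1)/G(s,t)$ exists. It defines the companion
$(g_t)$ used throughout. The number $\gamma=\E\log Y_0$ is the exponential
growth rate of the recursion without intercept, that is, its top Lyapunov
exponent.

Let $\mathcal A_\vt(z)=\sum_i\alpha_iz^i$ and
$\mathcal B_\vt(z)=1-\sum_j\beta_jz^j$. Write
$1/\mathcal B_\vt(z)=\sum_{k\ge0}b_k(\beta)z^k$, and let $\rho(\beta)>0$ solve
$\sum_j\beta_j\rho^{-j}=1$. The relative fitted variance and its counterpart
for the companion are
\[
 R_t(\theta)=\frac{v_t(\theta)}{h_t},\qquad
 \bar R_t(\vt)=\sum_{k\ge0}b_k(\beta)\sum_{i=1}^q
 \alpha_i\eta_{t-k-i}^2\frac{g_{t-k-i}}{g_t}\in[0,\infty].
\]
The letters $c,C$ denote positive constants which do not depend on time, on
$\theta$ or on the realization. We write $x\asymp y$ if $cy\le x\le Cy$.

\section{Assumptions and main result}
\noindent
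The QMLE is any measurable
\[
 \hat\theta_n=(\hat\omega_n,\hat\vt_n)\in\arg\min_{\theta\in\Theta}
 \sum_{t=1}^n\Big(\frac{\eps_t^2}{v_t(\theta)}+\log v_t(\theta)\Big).
\]
Equivalently, it minimizes $L_n=\sum_{t\le n}\ell_t$, where
$\ell_t(\theta)=\eta_t^2/R_t(\theta)+\log R_t(\theta)$.

\subsection{Structural conditions}\label{sec:cond}

\subsubsection*{Innovations}
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} The variable $\eta_0^2$ is not a.s.\ constant.
\item\label{N2} The moment $\kappa=\E\eta_0^4$ is finite.
\end{enumerate}

\subsubsection*{Parameters}
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} We have $\vt^*\in\Theta_0$, and $\mathcal A_{\vt^*}$ and
$\mathcal B_{\vt^*}$ have no common zero.
\item\label{P2} The point $\vt^*$ is interior to $\Theta_0$.
\item\label{P3} We have $\omega_-<\omega^*<\omega_+$.
\end{enumerate}

\begin{remark}
In contrast to \cite{DMR}, proximity of the two processes is not among the
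assumptions. It follows from $\gamma\ge0$, see Lemma~\ref{lem:prox}.
\end{remark}

\subsection{Consistency and limit theorems}

\begin{thm}\label{thm:cons}
Assume \ref{N1}, \ref{P1} and $\gamma\ge0$. Then $\hat\vt_n\to\vt^*$ a.s.
\end{thm}

Here $\omega^*$ need not lie in $[\omega_-,\omega_+]$. For the next result put
$\bar d_t=\nabla\bar R_t(\vt^*)$ and $J=\E[\bar d_0\bar d_0^{\,T}]$. The
constants $\sigma,\nu\in(0,\infty)$ are defined in Lemmas~\ref{lem:mart}
and~\ref{lem:ratio}.

\begin{thm}\label{thm:clt}
Assume \ref{N1}, \ref{N2}, \ref{P1}--\ref{P3} and $\gamma\ge0$. Then $J$ is
finite and positive definite, and
\begin{equation}\label{eq:clt}
 \sqrt n\,(\hat\vt_n-\vt^*)\dto\mathcal N\big(0,(\kappa-1)J^{-1}\big).
\end{equation}
If $\gamma=0$, then also, with independent standard normal $N_1,N_2$,
\begin{equation}\label{eq:omega}
 n^{1/4}(\hat\omega_n-\omega^*)\dto
 \Big(1-\sum_{j=1}^p\beta_j^*\Big)\sqrt{\frac{\kappa-1}{\nu\sigma}}\,
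 \frac{N_1}{|N_2|^{1/2}} .
\end{equation}
\end{thm}

To estimate $\gamma$, put $\hat S_t=\log G_{\hat\theta_n}(1,t+1)$ for
$0\le t\le n$, and $\hat\gamma_n=\hat S_n/n$.

\begin{thm}\label{thm:gamma}
Under the assumptions of Theorem~\ref{thm:clt}, the process
$n^{-1/2}(\hat S_{\lfloor nu\rfloor}-\lfloor nu\rfloor\gamma)$, $u\in[0,1]$,
converges in distribution to $\sigma$ times a standard Brownian motion. In
particular, $\sqrt n(\hat\gamma_n-\gamma)\dto\mathcal N(0,\sigma^2)$.
\end{thm}

\section{Application}\label{sec:appl}

\subsection{The GARCH$(1,1)$ model}\label{sec:11}
Here $Y_t=a_t=\alpha_1^*\eta_t^2+\beta_1^*$ and
$\sigma^2={\rm Var}(\log a_0)$. Let $\gamma=0$ and assume \ref{N1}. By
\eqref{eq:green} and time reversal, the expectation in \eqref{eq:FZ} is
comparable to $\E h_t^{-1}$. Lemma~\ref{lem:occ} gives
$\sum_{t\le n}\E h_t^{-1}\asymp\sqrt n$, so \eqref{eq:FZ} fails.

The test of \cite{FZ12} nevertheless has the intended level. It is based on
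the empirical mean $\hat\gamma_n$ and the empirical variance $\hat\sigma_n^2$
of the numbers $\log(\hat\alpha_n\eps_t^2/v_t(\hat\theta_n)+\hat\beta_n)$,
$t\le n$.

\begin{coro}\label{cor:11}
Let $p=q=1$ and $\gamma=0$. Under the assumptions of Theorem~\ref{thm:clt},
$\sqrt n\,\hat\gamma_n/\hat\sigma_n\dto\mathcal N(0,1)$.
\end{coro}

\subsection{Testing strict stationarity at any order}
In general $\sigma^2$ is a long-run variance. We eliminate it by the grouping
device of \cite{IM}. Fix $k\ge2$ and let $T_n$ be the one-sample Student
statistic of the $k$ increments
$\hat S_{\lfloor jn/k\rfloor}-\hat S_{\lfloor(j-1)n/k\rfloor}$. For $\gamma<0$
we take the data to be the stationary solution, as is customary.

\begin{coro}\label{cor:test}
Assume \ref{N1}, \ref{N2} and \ref{P1}--\ref{P3}. If $\gamma=0$, then $T_n$
converges in distribution to Student's law with $k-1$ degrees of freedom.
Otherwise $T_n\to{\rm sign}(\gamma)\cdot\infty$ in probability.
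\end{coro}

Hence the one-sided tests of $\gamma\le0$ and of $\gamma\ge0$ based on $T_n$
are consistent and attain their nominal level asymptotically at $\gamma=0$.

\section{Discussion and limitations}\label{sec:disc}

\subsection{Ignoring the inhomogeneity}
The estimator of \cite{DMR} does not model the inhomogeneity. Its analogue
here freezes the intercept, as in \cite{JR1,JR2}. By Theorem~\ref{thm:cons}
this is harmless for consistency. It does affect the limit law.

\begin{prop}\label{prop:frozen}
Assume \ref{N1}, \ref{N2}, \ref{P1}, \ref{P2} and
$\omega_-=\omega_+\ne\omega^*$. Then \eqref{eq:clt} holds if $\gamma>0$ and
fails if $\gamma=0$.
\end{prop}

\subsection{The stationary side}\label{sec:stat}
Let $\gamma<0$, so that $\sum_j\beta_j^*<1$. Under the conditions of
Section~\ref{sec:cond}, the whole vector $\hat\theta_n$ is strongly consistent
and asymptotically normal by \cite[Theorems~2.1 and~2.2]{FZ04}, provided that
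$\sum_j\beta_j<1$ on $\Theta$. This proviso is easily removed. Uniformly on
$\{\sum_j\beta_j\ge1-\delta\}$ and for large $t$,
\[
 v_t(\theta)\ge\omega_-\sum_{k<t}b_k(\beta)
 \ge\omega_-\sum_{0\le j\le(t-1)/p}(1-\delta)^j\ge\frac{\omega_-}{2\delta}.
\]
The averaged criterion at $\theta^*$ tends to $1+\E\log h_0<\infty$. For small
$\delta$ the QMLE therefore eventually avoids this set. Together with
Theorems~\ref{thm:cons} and~\ref{thm:clt}, one and the same estimator
$\hat\vt_n$ is strongly consistent and asymptotically normal for every value
of $\gamma$.

\subsection{What is not covered}
Our limit theorems are pointwise in $\theta^*$. We do not claim uniformity
near $\gamma=0$. Positivity of the coefficients is used in
Lemma~\ref{lem:det}, so pure ARCH models and models with missing lags are
excluded. For $\gamma>0$ we make no claim about $\hat\omega_n$, which is
inconsistent already for $p=q=1$, see \cite{FZ12}.

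\section{Proofs and auxiliary results}\label{sec:proofs}
\noindent
Conditions \ref{N1} and \ref{P1} are in force throughout. We call a sequence
\emph{stationary} if it is a fixed measurable function of the shifted
innovations. Such a sequence is ergodic. We call $(\Delta_t)$
\emph{negligible} if $n^{-1}\sum_{t\le n}\min(|\Delta_t|,1)\to0$ a.s. The
rules for negligible sequences are given in Lemma~\ref{lem:ams} of
Appendix~\ref{app:A}.

\subsection{Proximity to the companion}
The first lemma is deterministic.

\begin{lemma}\label{lem:det}
Let $G$ be built from any $\vt\in\Theta_0$ and any nonnegative $(e_t)$, and
put $y(s,t)=G(s,t+1)/G(s,t)$. There are $K,C$ and $\lambda\in(0,1)$, depending
only on $\Theta_0$, such that for $s\le u\le t$
\begin{enumerate}[label=\rm(\alph*)]
\item $a_{t,1}\le y(s,t)\le a_{t,1}+K$,
\item $G(s,u)G(u,t)\le G(s,t)\le C\,G(s,u)G(u,t)$,
\item $|\log y(s,t)-\log y(u,t)|\le C\lambda^{t-u}$.
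\end{enumerate}
Further, let $x_t=\sum_{u=1}^tw_uG(u,t)$, with all $w_u$ in a fixed compact
subset of $(0,\infty)$. Then $x_t\ge x_uG(u,t)$ for $1\le u\le t$, and for
$s\le1\le t$
\begin{equation}\label{eq:couple}
 \Big|\log\frac{x_{t+1}}{x_t}-\log y(s,t)\Big|
 \le C\sum_{u=1}^t\frac{\lambda^{t-u}}{x_u},
\end{equation}
where $C$ now also depends on that subset.
\end{lemma}

\begin{proof}
By compactness there is $K$ with $a_{t,i+1}\le Ka_{t,i}$ for all $i\ge1$.
Hence
\[
 0\le G(s,t+1)-a_{t,1}G(s,t)=\sum_{i\ge1}a_{t-i,i+1}G(s,t-i)\le KG(s,t),
\]
which is (a).

Consider the Markov chain which jumps from $j>s$ to $j-i$ with probability
$a_{j-i,i}G(s,j-i)/G(s,j)$ and stops at $s$. Its jumps have length at most
$r$. By (a) and $a_{j-1,1}\ge\beta_1$, a jump of length one has probability at
least some $c_0>0$. Started at $t$, the chain visits $u$ with probability
\[
 H(t)=G(s,u)G(u,t)/G(s,t).
\]
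It must meet $\{u,\dots,u+r-1\}$, and from there it can reach $u$ by unit
jumps. So $c_1:=c_0^{r-1}\le H(t)\le1$, which is (b).

Let $j\ge u$ and $t\ge j+r$. Then $H(t)$ is the mean of $H$ at the first visit
to $\{j,\dots,j+r-1\}$. By the bound just proved, this visit occurs at $j+r-1$
with probability at least $c_1$. Thus the oscillation of $H$ on $[j+r,\infty)$
is at most $1-c_1$ times its oscillation on $[j,\infty)$. Since $H\ge c_1$ and
$y(u,t)/y(s,t)=H(t+1)/H(t)$, we obtain (c).

The inequality $x_t\ge x_uG(u,t)$ follows from (b). Finally,
\[
 \frac{x_{t+1}}{x_t\,y(s,t)}=\frac{w_{t+1}}{x_t\,y(s,t)}
 +\sum_{u=1}^t\frac{w_uG(u,t)}{x_t}\,\frac{y(u,t)}{y(s,t)} .
\]
The weights $w_uG(u,t)/x_t$ sum to one and are at most $w_u/x_u$. By (a) and
(c), the right-hand side is bounded away from zero and differs from one by at
most $C\sum_u\lambda^{t-u}/x_u$. This gives \eqref{eq:couple}.
\end{proof}

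The total size of the inhomogeneity is measured by
$\Lambda_n=\log\sum_{s=1}^ng_s^{-1}\ge0$.

\begin{lemma}\label{lem:prox}
We have $g_t/g_s\asymp G(s,t)$ for $s\le t$, and $h_s/h_t\le Cg_s/g_t$ for
$1\le s\le t$. Moreover,
\begin{equation}\label{eq:hg}
 h_t\asymp g_te^{\Lambda_t},\qquad \sum_{t=1}^nh_t^{-1}\asymp1+\Lambda_n .
\end{equation}
If $\gamma\ge0$, then $1/h_t$ is negligible, and so is
$h_{t-k}/h_t-g_{t-k}/g_t$ for every fixed $k\ge1$.
\end{lemma}

\begin{proof}
Since $g_t/g_s=\lim_{u\to-\infty}G(u,t)/G(u,s)$, the first claim follows from
Lemma~\ref{lem:det}(b). The second follows from $h_t\ge h_sG(s,t)$, and
$h_t\asymp g_te^{\Lambda_t}$ from \eqref{eq:green}. For $t\ge2$ we have
$g_te^{\Lambda_t}\ge1+Y_{t-1}\ge1+\beta_1^*$, so that
\[
 \Lambda_t-\Lambda_{t-1}=-\log\big(1-(g_te^{\Lambda_t})^{-1}\big)\asymp1/h_t .
\]
This proves \eqref{eq:hg}.

If $\gamma\ge0$, then $t^{-1}\log g_t\to\gamma$ gives $\Lambda_n=o(n)$ a.s.
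Hence $1/h_t$ has averages tending to zero. By \eqref{eq:couple} with
$s\to-\infty$, so has $|\log(h_{t+1}/h_t)-\log Y_t|$. The last claim follows
because both ratios in it are at most $(\beta_1^*)^{-k}$.
\end{proof}

Next we show that the true process forgets its past, whatever the sign of
$\gamma$. Put $\rho_*=\rho(\beta^*)$.

\begin{lemma}\label{lem:D}
We have $b_k(\beta)\asymp\rho(\beta)^k$ on $\Theta_0$. There is $c_2>0$ such
that, with $\xi_u=(1+\alpha_1^*\eta_u^2/\beta_1^*)^{-c_2}$ and
$D_{t,k}=\xi_{t-1}\cdots\xi_{t-k}$,
\[
 \rho_*^k\,g_{t-k}/g_t\le CD_{t,k},\qquad k\ge0 .
\]
In particular, $\log\rho_*<\gamma$ and $\bar R_t(\vt^*)=1$ a.s.
\end{lemma}

\begin{proof}
The number $b_k\rho^{-k}$ is the probability that a renewal process with step
law $(\beta_j\rho^{-j})_j$ visits $k$. It therefore lies in
$[(\beta_1/\rho)^{p-1},1]$.

Now take $\beta=\beta^*$. Give each path in \eqref{eq:G} the probability
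$\prod_j\beta^*_{t_{j+1}-t_j}/b_{t-s}$. For $s\le u<t$, the step from $u$ to
$u+1$ is used with probability $b_{u-s}\beta_1^*b_{t-u-1}/b_{t-s}\ge c_2$.
Keep the terms $\alpha_i^*\eta_u^2$ in \eqref{eq:G} only for $i=1$. Jensen's
inequality then gives
\[
 G(s,t)\ge b_{t-s}\prod_{u=s}^{t-1}(1+\alpha_1^*\eta_u^2/\beta_1^*)^{c_2},
\]
and the asserted bound follows from Lemma~\ref{lem:prox}. Letting $k\to\infty$
yields $\log\rho_*-\gamma\le\E\log\xi_0<0$. Finally, iterating the recursion
for $g$ shows that the first $k$ terms of $\bar R_t(\vt^*)$ sum to one, up to
an error of at most $C\rho_*^k\sum_{0\le j<p}g_{t-k-j}/g_t\to0$.
\end{proof}

Since $\E\xi_0<1$, we can fix $\delta_0>0$ with $e^{2\delta_0}\E\xi_0<1$. Put
\[
 U_t=\sum_{k\ge0}e^{\delta_0k}D_{t,k}\ge1 .
\]
This sequence is stationary and integrable, and $U_t$ is
$\F_{t-1}$-measurable. From $U_{t+1}=1+e^{\delta_0}\xi_tU_t$ we get
\begin{equation}\label{eq:U}
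 U_{t+1}\le CU_t,\qquad \E[U_t\mid\F_{s-1}]\le CU_s\quad(s\le t).
\end{equation}
Let $\Omega$ be the smallest interval containing $\omega_-,\omega_+$ and
$\omega^*$.

\begin{lemma}\label{lem:env}
\begin{enumerate}[label=\rm(\alph*)]
\item We have $R_t(\omega,\vt^*)\asymp1$ for $\omega\in\Omega$, and a.s.
\[
 \sum_{t\ge1}(1+\eta_t^2)\,U_t\,|R_t(\theta^*)-1|<\infty .
\]
\item On $\Omega\times\Theta_0$, both $\log R_t$ and $\log\bar R_t$ are at
least $-E_t$, where $E_t=C(1+\log U_t)$.
\item Assume \ref{P2}. Then $|\bar d_t|\le CU_t^{1/4}$, and there is a closed
box $\mathcal V\subset\Theta_0$ with $\vt^*$ in its interior such that on
$\Omega\times\mathcal V$, for every partial derivative $\partial$ of order
one, two or three,
\[
 \frac1{R_t}+\frac{|\partial v_t|}{h_t}+\frac{|\partial v_t|}{v_t}
 \le CU_t^{1/4},\qquad |\partial\ell_t|\le C(1+\eta_t^2)U_t^{1/2}.
\]
If $\partial$ involves $\omega$, the last bound holds with an additional
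factor $k_t/h_t$. Here $k_t$ is deterministic, bounded if $\gamma=0$, and
satisfies $\limsup t^{-1}\log k_t<\gamma$ if $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solving \eqref{eq:v} gives $v_t=\sum_{0\le k<t}f_{t,k}$, where
\begin{equation}\label{eq:f}
 f_{t,k}(\theta)=b_k(\beta)\Big(\omega+\iota_{t-k}(\vt)
 +\sum_{i<t-k}\alpha_i\eps_{t-k-i}^2\Big)\le C\rho(\beta)^kh_{t-k}.
\end{equation}
The same formula at $\theta^*$, with $\iota^*$ in place of $\iota$, gives
$h_t$. Termwise comparison shows $R_t(\omega,\vt^*)\asymp1$ and
$|R_t(\theta^*)-1|\le C\rho_*^t/h_t\le C\xi_1\cdots\xi_{t-1}$. This product
decays exponentially a.s., while $(1+\eta_t^2)U_t=o(t)$ a.s. Thus (a) holds.

Put $\pi_k=f_{t,k}(\theta^*)/v_t(\theta^*)$. These weights sum to one, and
$\pi_k\le CD_{t,k}$ by Lemmas~\ref{lem:prox} and~\ref{lem:D}. Hence
$\sum_k\pi_ke^{\delta_0k}\le CU_t$. The function $f_{t,k}$ is a polynomial
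with nonnegative coefficients, of degree at most $k+1$, and affine in
$\omega$. If $\max_i|\log(\vt_i/\vt_i^*)|\le\delta$, it follows that
\[
 ce^{-\delta k}\le f_{t,k}(\theta)/f_{t,k}(\theta^*)\le Ce^{\delta k},\qquad
 |\partial f_{t,k}|\le C(k+1)^3f_{t,k}.
\]
Let $s=\delta/\delta_0$. By Jensen's inequality,
\[
 R_t\ge c\sum_k\pi_ke^{-\delta k}\ge cU_t^{-s},\qquad
 \frac{|\partial v_t|}{h_t}\le C_\delta\sum_k\pi_ke^{2\delta k}
 \le C_\delta U_t^{2s},
\]
the latter for $0<s\le1/2$. The same argument applies to $\bar R_t$, because
$\bar R_t(\vt^*)=1$. Taking $\delta$ large enough to cover $\Theta_0$ proves
(b).

For (c), let $\mathcal V$ be the box given by a $\delta$ so small that
$s\le1/20$, $e^\delta\rho_*<e^\gamma$ and $\mathcal V\subset\Theta_0$. Each
$\partial\ell_t$ is a linear combination of products of $1$ or $\eta_t^2/R_t$
with at most three factors $\partial'v_t/v_t$. It is therefore bounded by
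$C(1+\eta_t^2)U_t^{10s}$. If $\partial$ involves $\omega$, then so does some
$\partial'$ in each product. As $\partial_\omega v_t=\sum_{k<t}b_k(\beta)$,
this factor satisfies $|\partial'v_t|\le Ck_t$ with
$k_t=\sum_{k<t}(k+1)^2(e^\delta\rho_*)^k$.
\end{proof}

Let $R_t^{[j]}=\sum_{k\le j}f_{t,k}/h_t$, and let $\bar R_t^{[j]}$ be the sum
of the terms $k\le j$ of $\bar R_t$.

\begin{lemma}\label{lem:R}
Let $\gamma\ge0$.
\begin{enumerate}[label=\rm(\alph*)]
\item For every $j$, the sequence
$\sup_{\Omega\times\Theta_0}|R_t^{[j]}-\bar R_t^{[j]}|$ is negligible. If
$V\subset\Theta_0$ is compact and $\max_V\rho<e^\gamma$, then
$\sup_{\Omega\times V}(|R_t-\bar R_t|+|\nabla_\vt R_t-\nabla\bar R_t|)$ is
negligible.
\item If $\rho(\beta)\ge e^\gamma$, then $\bar R_0(\vt)=\infty$ a.s.
\item If $\bar R_0(\vt)=1$ a.s., then $\vt=\vt^*$. If $u\in\R^{q+p}$ and
$u^T\bar d_0=0$ a.s., then $u=0$.
\end{enumerate}
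\end{lemma}

\begin{proof}
(a) For $t>j+r$, the difference $R_t^{[j]}-\bar R_t^{[j]}$ and its gradient
are finite linear combinations, with bounded coefficients, of $1/h_t$ and of
the terms $\eta_{t-k}^2(h_{t-k}/h_t-g_{t-k}/g_t)$. These are negligible by
Lemmas~\ref{lem:prox} and~\ref{lem:ams}. On $V$, the tails of both series and
of their gradients are bounded by
\[
 C\sum_{k>j}(k+1)(\max_V\rho)^k\,g_{t-k}/g_t,
\]
see \eqref{eq:f} and Lemma~\ref{lem:prox}. This bound is stationary and tends
to zero a.s.\ as $j\to\infty$. Apply the ergodic theorem to its minimum with
one and let $j\to\infty$.

(b) We have $\bar R_t\ge cZ_t$ with
$Z_t=\sum_{k\ge1}e^{\gamma k}\eta_{t-k}^2g_{t-k}/g_t$, which is a.s.\
positive. Since $Z_{t+1}=e^\gamma(Z_t+\eta_t^2)/Y_t$, the event
$\{Z_0<\infty\}$ is invariant. Suppose it has probability one. Then
\[
 \frac{\log Z_{n+1}-\log Z_1}{n}
 =\frac1n\sum_{t=1}^n\big(\gamma-\log Y_t+\log(1+\eta_t^2/Z_t)\big).
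\]
The left-hand side tends to zero in probability. The right-hand side tends to
$\E\log(1+\eta_0^2/Z_0)\in(0,\infty]$, a contradiction.

(c) Suppose that an absolutely convergent series
$\sum_{k\ge1}\psi_k\eta_{-k}^2g_{-k}$ with deterministic $\psi_k$ vanishes a.s.
If $k$ were the first index with $\psi_k\ne0$, then $\eta_{-k}^2$ would be
$\F_{-k-1}$-measurable, contrary to \ref{N1}. So all $\psi_k$ vanish.

Therefore $\bar R_0(\vt)=1=\bar R_0(\vt^*)$ implies
$\mathcal A_\vt/\mathcal B_\vt=\mathcal A_{\vt^*}/\mathcal B_{\vt^*}$. By
\ref{P1}, $\mathcal B_{\vt^*}$ divides $\mathcal B_\vt$. Both have degree $p$
and constant term one, so $\vt=\vt^*$. Likewise $u^T\bar d_0=0$ implies
$A\mathcal B_{\vt^*}+\mathcal A_{\vt^*}B=0$, where $A=\sum_{i\le q}u_iz^i$ and
$B=\sum_{j\le p}u_{q+j}z^j$. Then $B$ is a constant multiple of
$\mathcal B_{\vt^*}$ with $B(0)=0$. Thus $B=0$ and $A=0$.
\end{proof}

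\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cons}}]
We use Wald's scheme \cite{Wald}. By Lemmas~\ref{lem:env}(a)
and~\ref{lem:R}(a), the sequence $\ell_t(\omega_-,\vt^*)-\eta_t^2$ is
negligible and dominated by $C(1+\eta_t^2)$. So $n^{-1}L_n(\omega_-,\vt^*)\to1$
a.s. By compactness it suffices to find, for each $\vt\ne\vt^*$, a
neighborhood $V$ of $\vt$ in $\Theta_0$ with
\begin{equation}\label{eq:wald}
 \liminf_{n\to\infty}\frac1n\sum_{t=1}^n\inf_{\Omega\times V}\ell_t>1
 \quad\text{a.s.}
\end{equation}

Suppose first that $\rho(\beta)<e^\gamma$, and put
$\bar\ell_t=\eta_t^2/\bar R_t+\log\bar R_t$. Lemma~\ref{lem:env}(b) gives
\[
 |\ell_t-\bar\ell_t|\le(\eta_t^2e^{2E_t}+e^{E_t})\,|R_t-\bar R_t|,\qquad
 \ell_t,\bar\ell_t\ge-E_t .
\]
For small compact $V$, Lemmas~\ref{lem:R}(a) and~\ref{lem:ams} show that the
left-hand side of \eqref{eq:wald} is at least $\E\inf_V\bar\ell_0$. The series
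$\bar R_0$ converges uniformly on $V$ and is thus continuous there. As $V$
shrinks to $\vt$, monotone convergence gives the limit
$\E[1/\bar R_0(\vt)+\log\bar R_0(\vt)]$. It exceeds one by
Lemma~\ref{lem:R}(c), because $1/x+\log x>1$ for $x\ne1$.

Suppose now that $\rho(\beta)\ge e^\gamma$. We have
$\ell_t\ge\log\max(R_t^{[j]},e^{-E_t})$. By the same two lemmas, the left-hand
side of \eqref{eq:wald} is at least
$\E\inf_V\log\max(\bar R_0^{[j]},e^{-E_0})$. For $V=\{\vt\}$ this tends to
infinity with $j$, by Lemma~\ref{lem:R}(b). Fix $j$ for which it exceeds two,
and then choose $V$ by monotone convergence.
\end{proof}

\subsection{The size of the inhomogeneity in the critical case}

\begin{lemma}\label{lem:mart}
For every $\gamma$ there are stationary martingale differences $m_t$ with
respect to $(\F_t)$ such that $M_t=m_1+\dots+m_t$ satisfies
$|\log g_{t+1}-t\gamma-M_t|\le C$, and
\[
 -C\le m_t\le C+\log(1+\eta_t^2),\qquad \E[\,|m_t|\mid\F_{t-1}]\ge c .
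\]
In particular, $\sigma^2:=\E m_0^2\in(0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:det}(c), $\log Y_{t+k}$ is within $C\lambda^k$ of
$\log y(t+1,t+k)$, which is independent of $\F_t$. Hence
$u_t=\sum_{k\ge1}(\E[\log Y_{t+k}\mid\F_t]-\gamma)$ is bounded. Put
$m_t=\log Y_t-\gamma+u_t-u_{t-1}$. In view of Lemma~\ref{lem:det}(a), only the
conditional lower bound remains to be shown. Note that
\[
 m_t+u_{t-1}=\lim_{T\to\infty}\big(\E[\log(g_T/g_t)\mid\F_t]-(T-t)\gamma\big).
\]
Fix all innovations except $x=\eta_t^2$. A path leaves time $t$ at most once,
so $g_T/g_t$ is affine in $x$. Its slope is at least $\alpha_1^*G(t+1,T)$. Its
value is at most $C(1+x)G(t+1,T)$, by Lemmas~\ref{lem:det}(b)
and~\ref{lem:prox}. Thus $\partial_x\log(g_T/g_t)\ge c/(1+x)$.

Given $\F_{t-1}$, we therefore have $m_t=\varphi(\eta_t^2)$ with
$|\varphi(x)-\varphi(x')|\ge c\,|\log(1+x)-\log(1+x')|$. Insert two
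independent copies of $\eta_t^2$, take expectations, and use \ref{N1}.
\end{proof}

Let $\gamma=0$ for the rest of this subsection. Then
$\Lambda_n=\max_{0\le s<n}(-M_s)+O(\log n)$, with a deterministic error bound.
By Doob's inequality and the martingale invariance principle
(Appendix~\ref{app:B}),
\begin{equation}\label{eq:Lambda}
 \E\Lambda_n^2\le Cn,\qquad
 \Lambda_n/\sqrt n\dto\sigma\max_{u\le1}(-B(u))
 \overset{\mathcal D}{=}\sigma|N_2| ,
\end{equation}
where $B$ is a standard Brownian motion. Being increasing, $\Lambda_n$ tends
to infinity a.s. The information about the intercept is governed by
\[
 I_n=\sum_{t=1}^nh_t^{-2}\le C(1+\Lambda_n).
\]

\begin{lemma}\label{lem:occ}
For each $a\in(0,2]$ we have $\sum_{t\le n}\E h_t^{-a}\asymp\sqrt n$, with
constants depending on $a$. Moreover, $\sum_{t\le n}\E[U_t/h_t]\le C\sqrt n$.
\end{lemma}

\begin{proof}
Define $V_1=1$ and $V_{t+1}=1+e^{m_t}V_t$. Then
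$V_t=\sum_{s=1}^te^{M_{t-1}-M_{s-1}}\asymp h_t$. Since
$e^{-x}\ge1-x+(x^-)^2/2$ and $\E[m_t^-\mid\F_{t-1}]\ge c$, we have
$\E[e^{-am_t}\mid\F_{t-1}]\ge1+ca^2$. Also
$V_{t+1}\le e^{m_t}V_t(1+C/V_t)$. Hence there are $c_a\in(0,1)$ and
$K_a<\infty$ with
\[
 \E[V_{t+1}^{-a}\mid\F_{t-1}]\ge(1+c_a)V_t^{-a}-2\cdot\mathbf 1\{V_t\le K_a\}.
\]
Take expectations, sum over $t\le n$, and use $V_{n+1}^{-a}\le V_1^{-a}$. This
gives
\[
 \sum_{t\le n}\E h_t^{-a}\le C_a\sum_{t\le n}\P(V_t\le K_a)\le C_a\E I_n .
\]
The reverse inequality holds because $h_t\ge\omega^*$. So all these sums are
comparable to the one with $a=1$, which is of order $\sqrt n$ by \eqref{eq:hg}
and \eqref{eq:Lambda}.

Now choose $a\in(0,1]$ with $(\beta_1^*)^{-a}\le e^{\delta_0}$. For $k<t$ we
have $h_t^{-1}\le Ch_t^{-a}\le Ce^{\delta_0k}h_{t-k}^{-a}$, and $h_{t-k}$ is
independent of $D_{t,k}$. Therefore
\[
 \E[U_t/h_t]\le C\sum_{k<t}(e^{2\delta_0}\E\xi_0)^k\,\E h_{t-k}^{-a}
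 +C\sum_{k\ge t}(e^{\delta_0}\E\xi_0)^k .
\]
Summing over $t\le n$ proves the last claim.
\end{proof}

\begin{lemma}\label{lem:ratio}
There is a constant $\nu\in(0,\infty)$ such that $I_n/\Lambda_n\to\nu$ a.s.
\end{lemma}

\begin{proof}
For $x\in\R^r$ let $(A_tx)_i=a_{t,i}x_1+x_{i+1}$, with $x_{r+1}=0$. Let
$\mathbf e$ be the first unit vector. The Markov chain
\[
 X_{t+1}=A_tX_t+\omega^*\mathbf e,\qquad
 X_1=(\omega^*+\iota_1^*,\iota_2^*,\dots,\iota_r^*),
\]
has first coordinate $h_t$. Every start in $[\omega^*,\infty)\times\R_+^{r-1}$
corresponds to nonnegative constants $\iota_s^*$, so the preceding estimates
apply to it. For $t\ge r$ the chain lies in the closed invariant set
\[
 \mathcal X=\{x\in\R_+^r:\ x_1\ge\omega^*,\ x_{i+1}\le Kx_i\text{ for all }i\}.
\]

\textbf{An invariant measure.} Put
$\mu_n=n^{-1/2}\sum_{t=r}^n\P(X_t\in\cdot)$. By Lemma~\ref{lem:occ},
$\int x_1^{-1}d\mu_n\le C$ and $\int x_1^{-2}d\mu_n\ge c$ for large $n$. The
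sublevel sets of $x_1$ are compact in $\mathcal X$. So a subsequence converges
vaguely to a measure $\mu\ne0$ with $\int x_1^{-1}d\mu<\infty$. Because
$h_{t+1}\ge\beta_1^*h_t$, the transition operator $P$ maps $C_c(\mathcal X)$
into itself. Since $\mu_n(Pf-f)\to0$ for $f\in C_c(\mathcal X)$, the measure
$\mu$ is invariant. Thus the map
$(x,\eta_1,\eta_2,\dots)\mapsto(A_1x+\omega^*\mathbf e,\eta_2,\dots)$
preserves $\mu\otimes\P$.

\textbf{An additive form of $\Lambda_n$.} Define
\[
 F(x,\eta_1,\eta_2,\dots)=\lim_{T\to\infty}
 \log\Big(1+\frac{\omega^*G(2,T)}{(A_{T-1}\cdots A_1x)_1}\Big).
\]
The denominator equals $\sum_{s\le r}x_sG(s,T)$. By Lemma~\ref{lem:det} the
limit exists, and $0<F\le C/x_1$. Put
$h_T^{(t)}=\sum_{s=1}^t(\omega^*+\iota_s^*)G(s,T)\asymp g_Te^{\Lambda_t}$. For
$t\ge r$ we have
$F(X_t,\eta_t,\dots)=\lim_T\log(h_T^{(t+1)}/h_T^{(t)})$. Telescoping gives
\[
 \sum_{t\le n}F(X_t,\eta_t,\eta_{t+1},\dots)=\Lambda_n+O(1)\quad\text{a.s.}
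\]
Apply the ratio ergodic theorem (Appendix~\ref{app:B}) to $x_1^{-2}$ and $F$.
It shows that $I_n/\Lambda_n$ converges a.s.\ for at least one start.

\textbf{The limit.} For two starts, \eqref{eq:green} and \eqref{eq:hg} give
$|h_t-h_t'|\le Cg_t=o(h_t)$ on the event $\{\Lambda_n\to\infty\}$. So on this
event neither the existence nor the value $\nu$ of the limit depends on the
start. Shifting the innovations only changes the start and alters $I_n$ and
$\Lambda_n$ by $O(1)$. Hence $\nu$ is shift invariant, and therefore constant.
If $\nu=0$, then $I_n/\sqrt n\to0$ in probability. As this sequence is bounded
in $L^2$, we would get $\E I_n=o(\sqrt n)$, contrary to Lemma~\ref{lem:occ}.
\end{proof}

\begin{lemma}\label{lem:mixed}
Assume \ref{N2} and put $W_n=\s\!\!\sum_{t\le n}(1-\eta_t^2)/h_t$. Then
\[
 \big(n^{-1/4}W_n,\ n^{-1/2}I_n\big)\dto
 \big(\sqrt{(\kappa-1)\nu\sigma|N_2|}\;N_1,\ \nu\sigma|N_2|\big).
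\]
\end{lemma}

\begin{proof}
The sequence $I_t$ is predictable and strictly increasing, has bounded
increments, and tends to infinity. So $\tau_n(u)=\max\{t\ge0:I_t\le u\sqrt n\}$
is a finite stopping time. The martingale $n^{-1/4}W_{\tau_n(u)}$ has
predictable variation $(\kappa-1)u+O(n^{-1/2})$. Its conditional Lindeberg sum
at level $\delta$ is at most
$u\,\E[(1-\eta_0^2)^2;|1-\eta_0^2|>\delta\omega^*n^{1/4}]\to0$. Thus it
converges to $\sqrt{\kappa-1}\,B'(u)$ for a standard Brownian motion $B'$.
Likewise $n^{-1/2}M_{\lfloor nu\rfloor}$, $u\le1$, converges to $\sigma B(u)$.

Any linear combination of finitely many values of the two processes is again a
sum of martingale differences. The cross term in its predictable variation is
at most
\[
 Cn^{-3/4}\sum_{t\le n}h_t^{-1}\E\big[|m_t(1-\eta_t^2)|\bigm|\F_{t-1}\big]
 \le Cn^{-3/4}(1+\Lambda_n),
\]
which tends to zero in probability. By the martingale central limit theorem
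the two processes converge jointly, with $B$ and $B'$ independent. By
Lemma~\ref{lem:ratio}, $I_n/\sqrt n$ converges along with them to
$\nu\sigma\max_{u\le1}(-B(u))$. Since $W_n=W_{\tau_n(I_n/\sqrt n)}$, the
continuous mapping theorem finishes the proof.
\end{proof}

\subsection{The limit laws}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:clt}}]
The matrix $J$ is finite and positive definite by Lemmas~\ref{lem:env}(c)
and~\ref{lem:R}(c). Put $\Xi_n=\sum_{t\le n}(1+\eta_t^2)U_tk_t/h_t$. By
Lemma~\ref{lem:env}(c), $C\Xi_n$ bounds on $\Omega\times\mathcal V$ every
derivative of $L_n$ of order at most three which involves $\omega$. If
$\gamma>0$, then $k_t/h_t$ decays exponentially and $\Xi_n=O(1)$ a.s. If
$\gamma=0$, then $\Xi_n=O_\P(\sqrt n)$ by Lemma~\ref{lem:occ}.

\textbf{Score and Hessian.} Let $d_t=\nabla_\vt R_t(\theta^*)$. By
Lemma~\ref{lem:env}(a) and (c), up to a.s.\ summable errors,
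\begin{align*}
 \nabla_\vt\ell_t(\theta^*)&=(1-\eta_t^2)\,d_t,\\
 \nabla_\vt^2\ell_t(\theta^*)&=d_td_t^T
 +(1-\eta_t^2)\big(\nabla_\vt^2R_t(\theta^*)-2d_td_t^T\big).
\end{align*}
The sequence $|d_t-\bar d_t|^2$ is negligible by Lemma~\ref{lem:R}(a) and is
dominated by $CU_t$. Its averages therefore tend to zero a.s.\ and in $L^1$.
The last term of the Hessian is a martingale difference with bounded variance.
It follows that $n^{-1}\nabla_\vt^2L_n(\theta^*)\to J$ in probability, and
\begin{equation}\label{eq:score}
 \frac{\nabla_\vt L_n(\theta^*)}{\sqrt n}
 =\frac1{\sqrt n}\sum_{t=1}^n(1-\eta_t^2)\bar d_t+o_\P(1)
 \dto\mathcal N(0,(\kappa-1)J).
\end{equation}

\textbf{A preliminary expansion.} On $\Omega\times\mathcal V$,
\[
 |\nabla_\vt^2L_n(\theta)-\nabla_\vt^2L_n(\theta^*)|
 \le C|\vt-\vt^*|\sum_{t\le n}(1+\eta_t^2)U_t+C\Xi_n .
\]
By Theorem~\ref{thm:cons}, eventually $\nabla_\vt L_n(\hat\theta_n)=0$.
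Expanding in $\vt$ gives
\begin{gather}
 \sqrt n\,(\hat\vt_n-\vt^*)=-(J+o_\P(1))^{-1}\,
 n^{-1/2}\nabla_\vt L_n(\hat\omega_n,\vt^*),\label{eq:exp}\\
 |\nabla_\vt L_n(\hat\omega_n,\vt^*)-\nabla_\vt L_n(\theta^*)|
 \le C|\hat\omega_n-\omega^*|\,\Xi_n .\label{eq:cross}
\end{gather}
For $\gamma>0$ this proves \eqref{eq:clt}. For $\gamma=0$ it shows
$\hat\vt_n-\vt^*=O_\P(n^{-1/2})$. So far \ref{P3} has not been used.

\textbf{The intercept.} Let $\gamma=0$. Since $\rho_*<1$, the numbers
$s_t=\sum_{k<t}b_k(\beta^*)\ge1$ converge exponentially fast to
$s_\infty=(1-\sum_j\beta_j^*)^{-1}$. Abbreviate
\begin{equation}\label{eq:Rom}
 R_t(\omega):=R_t(\omega,\vt^*)=R_t(\theta^*)+(\omega-\omega^*)s_t/h_t\asymp1 .
\end{equation}
Uniformly in $\omega$, replacing $\hat\vt_n$ by $\vt^*$ changes
$\partial_\omega L_n$ by at most $C|\hat\vt_n-\vt^*|\,\Xi_n=O_\P(1)$. Moreover,
$\partial_\omega\ell_t(\omega,\vt^*)
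=(R_t(\omega)-\eta_t^2)s_t/(h_tR_t(\omega)^2)$. Hence, uniformly in $\omega$,
\begin{equation}\label{eq:dom}
 \partial_\omega L_n(\omega,\hat\vt_n)
 =(\omega-\omega^*)\,\mathcal I_n(\omega)+\mathcal W_n(\omega)+O_\P(1),
\end{equation}
where
\[
 \mathcal I_n(\omega)=\sum_{t\le n}\frac{s_t^2}{h_t^2R_t(\omega)^2}\ge cI_n,
 \qquad
 \mathcal W_n(\omega)=\sum_{t\le n}\frac{(1-\eta_t^2)s_t}{h_tR_t(\omega)^2}.
\]
Both $\mathcal W_n(\omega)$ and $\mathcal W_n'(\omega)$ are martingales with
second moment at most $C\,\E I_n\le C\sqrt n$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:W}
 |\mathcal W_n(\omega)-\mathcal W_n(\omega^*)|
 \le|\omega-\omega^*|^{1/2}\Big(\int_\Omega(\mathcal W_n')^2\Big)^{1/2}
 =|\omega-\omega^*|^{1/2}O_\P(n^{1/4}).
\end{equation}
In particular, $\sup_\Omega|\mathcal W_n|=O_\P(n^{1/4})$.

Minimality gives
$(\hat\omega_n-\omega^*)\,\partial_\omega L_n(\hat\theta_n)\le0$. Together
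with \eqref{eq:dom} this yields $|\hat\omega_n-\omega^*|I_n=O_\P(n^{1/4})$.
Since $\sqrt n/I_n=O_\P(1)$ by Lemma~\ref{lem:mixed}, we obtain
$\hat\omega_n-\omega^*=O_\P(n^{-1/4})$. Now
\eqref{eq:score}--\eqref{eq:cross} give \eqref{eq:clt}.

Furthermore, $\partial_\omega L_n(\hat\theta_n)=0$ with probability tending to
one. By \eqref{eq:Rom}, \eqref{eq:W} and Lemma~\ref{lem:env}(a),
\[
 \mathcal W_n(\hat\omega_n)=s_\infty W_n+o_\P(n^{1/4}),\qquad
 \mathcal I_n(\hat\omega_n)=s_\infty^2I_n+o_\P(\sqrt n).
\]
So $\hat\omega_n-\omega^*=-W_n/(s_\infty I_n)+o_\P(n^{-1/4})$, and
Lemma~\ref{lem:mixed} proves \eqref{eq:omega}.
\end{proof}

For the Lyapunov exponent we first record a crude bound. For
$\theta\in\Omega\times\mathcal V$, Lemma~\ref{lem:env}(c) shows that
$\alpha_i\eps_t^2/v_t(\theta)+\beta_i$ lies between $e^{-\Delta_t}a_{t,i}$ and
$e^{\Delta_t}a_{t,i}$, where
\[
 \Delta_t=\Delta_t(\theta)=C|\theta-\theta^*|U_t^{1/4}+|\log R_t(\theta^*)|.
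\]
By \eqref{eq:G}, Lemma~\ref{lem:prox} and Lemma~\ref{lem:mart}, it follows
that
\begin{equation}\label{eq:crude}
 |\log G_\theta(1,t+1)-t\gamma-M_t|\le C+\sum_{s\le t}\Delta_s(\theta).
\end{equation}
This is too weak at $\theta=\hat\theta_n$. We improve it by observing that
$G_\theta(1,t)$ and $v_t(\theta)$ solve the same recursion up to the
intercept.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gamma}}]
At $\theta=\theta^*$ the right-hand side of \eqref{eq:crude} is a.s.\ bounded.
By the invariance principle for $M_t$, it suffices to show that
\[
 \max_{t\le n+1}|\log G_{\hat\theta_n}(1,t)-\log G_{\theta^*}(1,t)|
 =o_\P(\sqrt n).
\]
Write $G_\theta(1,t)=v_t(\theta)Q_t(\theta)$. On $\Omega\times\mathcal V$ we
have $|\log v_t(\theta)-\log v_t(\theta^*)|\le CU_t^{1/4}=o(t^{1/4})$ a.s. It
remains to treat $Q_t$. For $t\ge2$,
\[
 Q_t=\sum_{i=1}^{\min(r,t-1)}z_{t,i}Q_{t-i},\qquad
 z_{t,i}=\frac{\alpha_i\eps_{t-i}^2+\beta_iv_{t-i}}{v_t},\qquad
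 \sum_iz_{t,i}=1-\frac{\omega+\iota_t}{v_t}.
\]
Let $\partial$ be a first-order derivative. Then $\partial\log Q_t$ equals a
convex combination of the $\partial\log Q_{t-i}$, plus
\[
 \Psi_t=\sum_i\partial z_{t,i}\,\frac{Q_{t-i}}{Q_t}
 =-\partial\Big(\frac{\omega+\iota_t}{v_t}\Big)
 +\sum_i\partial z_{t,i}\Big(\frac{Q_{t-i}}{Q_t}-1\Big).
\]
By induction, $|\partial\log Q_t|\le C+\sum_{s=2}^t|\Psi_s|$.

Apply \eqref{eq:couple} to $G_\theta$ and $x_t=v_t(\theta)$, with $s=1$. Its
right-hand side is bounded, so
$|Q_{t-i}/Q_t-1|\le C\sum_{u<t}\lambda^{t-u}/v_u$. Lemma~\ref{lem:env}(c)
gives $1/v_u\le CU_u^{1/4}/h_u$ and
$|\partial z_{t,i}|\le C(U_t^{1/4}+U_{t-i}^{1/4})$. Using $U_{u+1}\le CU_u$
and $h_{u+1}\ge\beta_1^*h_u$, we obtain for $t>r$
\[
 \sup_{\Omega\times\mathcal V}|\Psi_t|
 \le CU_{t-r}^{1/2}\sum_{u=1}^{t-r}\lambda^{t-u}\frac{U_u^{1/2}}{h_u}.
\]
If $\gamma>0$, this is a.s.\ summable in $t$, so $\partial\log Q_t$ is
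bounded. If $\gamma=0$, then by \eqref{eq:U} its expectation is at most
$C\sum_{u\le t}\lambda^{t-u}\E[U_u/h_u]$. Lemma~\ref{lem:occ} and
Theorem~\ref{thm:clt} then give
\[
 \max_{t\le n+1}|\log Q_t(\hat\theta_n)-\log Q_t(\theta^*)|
 \le|\hat\theta_n-\theta^*|\,O_\P(\sqrt n)=o_\P(\sqrt n).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollaries~\ref{cor:11} and~\ref{cor:test}}]
Let $\gamma=0$. Then $n^{-1}\sum_{t\le n}\Delta_t(\hat\theta_n)^2\to0$ in
probability, so for $p=q=1$ we have $\hat\sigma_n\to\sigma$ in probability.
Both limit laws now follow from Theorem~\ref{thm:gamma}.

For $\gamma\ne0$ we have $\max_{t\le n}|\hat S_t-t\gamma|=o_\P(n)$. If
$\gamma>0$, this follows from Theorem~\ref{thm:gamma}. If $\gamma<0$, it
follows from $\hat\theta_n\to\theta^*$, see Section~\ref{sec:stat}, and from
the pathwise bound \eqref{eq:crude}, whose constants then depend on the random
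presample values. Thus each of the $k$ increments equals
$n\gamma/k+o_\P(n)$, which proves the divergence of $T_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:frozen}}]
The case $\gamma>0$ was obtained from \eqref{eq:score}--\eqref{eq:cross}
without \ref{P3}. Let $\gamma=0$ and $\omega=\omega_-$, and put
$\chi_t(\omega)=\partial_{\beta_1}\log v_t(\omega,\vt^*)$. Then
\[
 \partial_{\beta_1}L_n(\omega,\vt^*)
 =\sum_{t\le n}(1-\eta_t^2)\frac{\chi_t(\omega)}{R_t(\omega)}
 +\sum_{t\le n}(R_t(\omega)-1)\frac{\chi_t(\omega)}{R_t(\omega)} .
\]
By the proof of Lemma~\ref{lem:env}(c), the derivative of $\chi_t/R_t$ in
$\omega$ is bounded by $CU_t^{1/2}/h_t$. By Lemma~\ref{lem:occ}, the first sum
therefore equals $\partial_{\beta_1}L_n(\theta^*)+O_\P(n^{1/4})$. For $t\ge2$
we have $\chi_t\ge v_{t-1}/v_t\ge c/h_t$. So by \eqref{eq:Rom} the second sum
equals $(\omega-\omega^*)H_n+O_\P(1)$ with $H_n\ge cI_n$.

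Put $Z_n=n^{-1/2}\partial_{\beta_1}L_n(\theta^*)$ and
$Z_n'=Z_n+(\omega-\omega^*)H_n/\sqrt n$. If \eqref{eq:clt} held, then by
\eqref{eq:score} and \eqref{eq:exp} the variables $Z_n$ and $Z_n'$ would have
the same limit law. Their difference has a fixed sign, so
$\E|\arctan Z_n'-\arctan Z_n|\to0$. By tightness, $H_n/\sqrt n\to0$ in
probability. This contradicts Lemma~\ref{lem:mixed}.
\end{proof}

\appendix

\section{Ergodic theorems under proximity}\label{app:A}
\noindent
The following lemma is the weak, pathwise form of asymptotic mean stationarity
that we use. It plays the role of the ergodic theorem for the observed process
in \cite{DMR}, but requires proximity only outside a set of times of density
zero.

\begin{lemma}\label{lem:ams}
Let $(\Delta_t)$ be negligible, and let $(V_t)$ be stationary with values in
$[0,\infty)$.
\begin{enumerate}[label=\rm(\alph*)]
\item The sequence $(V_t\Delta_t)$ is negligible.
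\item If $|\Delta_t|\le V_t$ and $\E V_0<\infty$, then
$n^{-1}\sum_{t\le n}|\Delta_t|\to0$ a.s.\ and in $L^1$.
\item Let $\zeta_t=\bar\zeta_t+\Delta_t$ with $(\bar\zeta_t)$ stationary. If
$\zeta_t,\bar\zeta_t\ge-V_t$ and $\E V_0<\infty$, then
$\liminf n^{-1}\sum_{t\le n}\zeta_t\ge\E\bar\zeta_0$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ we have
$\min(|V_t\Delta_t|,1)\le\mathbf 1\{V_t>j\}+j\min(|\Delta_t|,1)$. In the
setting of (b) we also have
$|\Delta_t|\le V_t\mathbf 1\{V_t>j\}+j\min(|\Delta_t|,1)$. Average, apply the
ergodic theorem, and let $j\to\infty$. This proves (a) and (b). For (c), apply
(b) to $\min(\zeta_t,j)-\min(\bar\zeta_t,j)$, which is dominated by $V_t+j$.
This gives the lower bound $\E\min(\bar\zeta_0,j)$. Let $j\to\infty$.
\end{proof}

\section{Limit theorems used in the proofs}\label{app:B}

\subsubsection*{Martingale limit theorems}
We use the following results, see \cite{Hel}. Let $(\zeta_{n,t})_{t\ge1}$ be
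square integrable martingale differences and let $\tau_n$ be finite stopping
times. Suppose that, in probability and for each $\delta>0$,
\[
 \sum_{t\le\tau_n}\E[\zeta_{n,t}^2\mid\F_{t-1}]\to u,\qquad
 \sum_{t\le\tau_n}\E[\zeta_{n,t}^2\mathbf 1\{|\zeta_{n,t}|>\delta\}
 \mid\F_{t-1}]\to0,
\]
with a constant $u\ge0$. Then $\sum_{t\le\tau_n}\zeta_{n,t}\dto\mathcal N(0,u)$.
Suppose further that these conditions hold for every $u\ge0$, with stopping
times $\tau_n(u)$ that are nondecreasing and right-continuous in $u$ and
satisfy $\tau_n(0)=0$. Then the process $\sum_{t\le\tau_n(u)}\zeta_{n,t}$
converges in distribution to a standard Brownian motion. This covers
stationary ergodic martingale differences with finite variance.

\subsubsection*{Ratio ergodic theorem}
Let $T$ preserve a $\sigma$-finite measure, and let $f$ and $F>0$ be
integrable. Then $\sum_{t<n}f\circ T^t\big/\sum_{t<n}F\circ T^t$ converges
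almost everywhere to a finite limit. This is the theorem of Hopf and of Chacon
and Ornstein, see \cite[Chapter~3]{Kre}.

\end{document}
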